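\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\E}{\mathscr{E}}

\title{\textbf{Regular arboreal complexes}\\ \textbf{and the semicircle law}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Rosenthal's formula for the spectral measure of the
$k$-regular arboreal $d$-complex. A three-term difference operator shows that this
measure, multiplied by $(d+x)(1-x)$, is a multiple of a semicircle law. The two
remaining point masses are read off from a geometric series. The proof uses no
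generating functions, Stieltjes transforms or complex analysis.
\end{abstract}

\section{Introduction}

The spectral measure of the regular tree goes back to Kesten \cite{Ke59}. It encodes
the return probabilities of the random walk on the tree and, as McKay showed
\cite{McK81}, the eigenvalue distribution of large regular graphs with few short
cycles.

Among simplicial complexes, the role of regular trees is played by the regular
arboreal complexes of Parzanchevski and Rosenthal \cite{PR12}. Their spectral measure
was found by Rosenthal \cite[Theorem 1.1]{Ro14}, and was later used to count spanning
trees in random Steiner complexes \cite{RT20}. After a change of signs and of scale it
is also the Plancherel measure of a tree of complete graphs, which had been computed in
\cite{KS83,FP84}; see \cite{JE14} for an overview.

The proof in \cite{Ro14} follows Kesten. It establishes a renewal identity for a
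branching random walk, derives a quadratic equation for a first-visit generating
function, selects a root, continues it analytically and inverts a Stieltjes transform.
Resolvent recursions reach the quadratic equation faster (see \cite{LP14} for
complexes and \cite{Ba26} for a recent account for graphs), but the choice of branch
and the passage to the real axis remain. Another route is through orthogonal
polynomials with eventually constant recursion coefficients. By a general theorem,
their measures consist of a semicircle density divided by a polynomial, together with
finitely many atoms; see \cite{CT84,GI14}. A density of this form can also be checked,
once it is known, by expanding it in a series of Chebyshev polynomials, as in
\cite{Se97,Sz20}.

In this paper we clear the denominator before computing anything. This turns the
problem into a count of paths on a half-line, and the only integrals that have to be
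evaluated are those expressing the orthogonality of the functions $\sin j\theta$.

\subsection{The model}

Fix $d\ge1$ and $k\ge2$. The \emph{$k$-regular arboreal $d$-complex} $T_k^d$ is grown
from a $(d-1)$-cell $\sigma_0$, the \emph{root}. One glues $k$ cells of dimension $d$
along $\sigma_0$, and then $k-1$ such cells along each $(d-1)$-cell that is created,
always using a new vertex. The result looks the same from all of its $(d-1)$-cells, and
$T_k^1$ is the $k$-regular tree.

The transition operator $\A_0=I-\Delta^+$, where $\Delta^+$ is the normalized upper
Laplacian, acts on $(d-1)$-forms by
\[
\A_0f(\sigma)=\frac1k\sum_{\sigma'\sim\sigma}f(\sigma')
\]
(the notation is recalled in Section \ref{sec:notation}). Its \emph{spectral measure}
is the compactly supported probability measure $\mu_{d,k}$ such that
\begin{equation}\label{eq:mu}
\int_{\mathbb R}P(x)\,d\mu_{d,k}(x)
=\langle P(\A_0)\ind_{\sigma_0},\ind_{\sigma_0}\rangle
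=\bigl(P(\A_0)\ind_{\sigma_0}\bigr)(\sigma_0)
\end{equation}
for every polynomial $P$.

\subsection{Main results}

Our purpose is to give a simpler proof of the following theorem.

\begin{thm}[{\cite[Theorem 1.1]{Ro14}}]\label{thm:main}
For every $d\ge1$, $k\ge2$ and Borel set $A\subset\mathbb R$,
\[
\mu_{d,k}(A)=\int_A\rho_{d,k}(x)\,dx+\max\Bigl\{0,\frac{d+1-k}{d+1}\Bigr\}\chi_{1\in A},
\]
where $\chi$ denotes an indicator,
\[
\rho_{d,k}(x)=\frac{\sqrt{4(k-1)d-(kx+d-1)^2}}{2\pi(d+x)(1-x)}\,\chi_{x\in I_{d,k}}
\]
and
\[
I_{d,k}=\left[\frac{1-d-2\sqrt{(k-1)d}}{k},\ \frac{1-d+2\sqrt{(k-1)d}}{k}\right].
\]
\end{thm}

The assumption $k\ge2$ is implicit in \cite{Ro14}; for $k=1$ see Remark
\ref{rem:main}(2). The heart of the proof is the identity of measures
\begin{equation}\label{eq:key}
(d+x)(1-x)\,d\mu_{d,k}(x)=\frac1{2\pi}\sqrt{4(k-1)d-(kx+d-1)^2}\;\chi_{x\in I_{d,k}}\,dx,
\end{equation}
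which holds in the same form for all $d$ and $k$. It gives the density and, at the same
time, excludes any singular part outside the points $1$ and $-d$.

To prove \eqref{eq:key} we adapt a classical device from heat conduction: if $u$ solves
the heat equation on a half-line with the boundary condition $u_x=hu$, then $u_x-hu$
solves the same equation and vanishes on the boundary (see \cite{CJ59,Ros13}). In the
language of orthogonal polynomials, \eqref{eq:key} is a Christoffel transformation. The
reduction to radial forms is standard, and our orientation of $T_k^d$ is the one used in
\cite[Section 4]{Ro14}. Up to signs, our difference operator is a factor of one that
appears in the inversion of the Abel transform in \cite[Section 3]{JE14}, where the
Plancherel measure is quoted from \cite{KS83,FP84}. What we add is the observation that
two elementary identities for this operator (Lemma \ref{lem:L}) yield \eqref{eq:key}
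directly.

For completeness we also deduce, in the same way as in \cite{Ro14}, the probabilistic
consequence of the theorem.

\begin{cor}[{\cite[Corollary 1.2]{Ro14}}]\label{cor:rec}
Let $\frac{d-1}{d+1}<p<1$. The $p$-lazy effective simplicial branching random walk on
$T_k^d$ is recurrent for $k\le d+1$ and transient for $k>d+1$.
\end{cor}

\subsection{Structure of the paper}

Section \ref{sec:notation} fixes notation and writes down the action of $\A_0$ on radial
forms. Section \ref{sec:measure} contains the proofs of Theorem \ref{thm:main} and
Corollary \ref{cor:rec}. They rely on the spectral theorem and the Weierstrass
approximation theorem, and on none of the results mentioned above.

\section{Notation and basic facts}\label{sec:notation}

We recall forms and the neighboring relation in Subsection \ref{sub:forms}, and
specialize to radial forms in Subsection \ref{sub:radial}.

\subsection{Forms and neighbors}\label{sub:forms}

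Let $d\ge2$. An orientation of a cell is an ordering of its vertices up to even
permutations, and $\overline\sigma$ stands for $\sigma$ with its orientation reversed.
An oriented $(d-1)$-cell $\sigma=[v_1,\dots,v_d]$ induces the orientation
$[v,v_1,\dots,v_d]$ on each $d$-cell $\sigma\cup\{v\}$ containing it. Two distinct faces
of a $d$-cell, each with an orientation, are \emph{neighbors}, written
$\sigma\sim\sigma'$, if they induce opposite orientations on that cell. A \emph{form} is
a real function $f$ on oriented $(d-1)$-cells with $f(\overline\sigma)=-f(\sigma)$. The
form $\ind_\sigma$ equals $1$ on $\sigma$, $-1$ on $\overline\sigma$ and $0$ elsewhere.
For $d=1$ orientations are ignored: forms are functions on vertices and $\sim$ is
adjacency.

We use the inner product $\langle f,g\rangle=\sum_\sigma f(\sigma)g(\sigma)$, with one
term for each unoriented $(d-1)$-cell. This is the inner product of \cite{Ro14} divided
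by $k$, so that $\|\ind_\sigma\|=1$. Since $\sim$ is symmetric and every cell has $kd$
neighbors, $\A_0$ is bounded and self-adjoint on the square-summable forms.

\subsection{Radial forms}\label{sub:radial}

From now on let
\[
r=\sqrt{(k-1)d}.
\]
When a $d$-cell is glued along $\sigma$, we call its $d$ new faces \emph{children} of
$\sigma$ and \emph{siblings} of one another. The $j$-th \emph{layer} is the $j$-th
generation of descendants of $\sigma_0$. The root has $kd$ children and every other cell
has $r^2$, so for $j\ge1$ the $j$-th layer has $\frac{k}{k-1}r^{2j}$ cells.

Orient $\sigma_0$ arbitrarily, and orient each child so that it is a neighbor of its
parent. Siblings then induce the same orientation on their common $d$-cell. Hence the
neighbors of a cell other than the root are its parent, its $r^2$ children, and its
$d-1$ siblings with their orientations reversed.

A form is \emph{radial} if, with these orientations, it takes a single value $f(j)$ on
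the $j$-th layer for each $j\ge0$. By the description of the neighbors, $\A_0f$ is then
radial as well, and
\begin{equation}\label{eq:radial}
\A_0f(0)=d\,f(1),\qquad
k\A_0f(j)=f(j-1)-(d-1)f(j)+r^2f(j+1)\quad(j\ge1).
\end{equation}

\section{The spectral measure of arboreal complexes}\label{sec:measure}

Subsection \ref{sub:L} introduces the difference operator. Theorem \ref{thm:main} is
proved in Subsection \ref{sub:proof} and Corollary \ref{cor:rec} in Subsection
\ref{sub:rec}.

\subsection{A difference operator}\label{sub:L}

Let $B=k\A_0+(d-1)I$, so that $Bf(j)=f(j-1)+r^2f(j+1)$ for radial $f$ and $j\ge1$.
Define
\[
Lf(0)=0,\qquad Lf(j)=f(j-1)-(d-1)f(j)-d\,f(j+1)\quad(j\ge1).
\]

\begin{lem}\label{lem:L}
Every radial form $f$ satisfies:
\begin{enumerate}
\item $LBf(j)=Lf(j-1)+r^2Lf(j+1)$ for all $j\ge1$.
\item $\bigl((dI+\A_0)(I-\A_0)f\bigr)(0)=\frac{r^2}{k}Lf(1)$.
\end{enumerate}
\end{lem}

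\begin{proof}
$ $
\begin{enumerate}
\item Put $f(-1)=(d-1)f(0)+d\,f(1)$. Since $Bf(0)=(d-1)f(0)+kd\,f(1)$ and $Lf(0)=0$, the
formulas given above for $Bf(j)$ and $Lf(j)$, $j\ge1$, now hold for $j=0$ too. Both have
constant coefficients, so they commute. Explicitly, for $j\ge1$ both sides of (1) equal
\[
\bigl[f(j-2)-(d-1)f(j-1)-d\,f(j)\bigr]+r^2\bigl[f(j)-(d-1)f(j+1)-d\,f(j+2)\bigr].
\]
\item The operator on the left is $dI-(d-1)\A_0-\A_0^2$. By \eqref{eq:radial}, the left
side is therefore
\[
d\bigl[f(0)-(d-1)f(1)-\A_0f(1)\bigr]
=\frac{(k-1)d}{k}\bigl[f(0)-(d-1)f(1)-d\,f(2)\bigr].\qedhere
\]
\end{enumerate}
\end{proof}

\subsection{Finding the density and the atoms}\label{sub:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{The density.} Let $w_n=LB^n\ind_{\sigma_0}$. By the definition of $L$ and Lemma
\ref{lem:L}(1),
\[
w_0(j)=\chi_{j=1},\qquad w_n(0)=0,\qquad w_{n+1}(j)=w_n(j-1)+r^2w_n(j+1)\quad(j\ge1).
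\]
This is the usual recursion for weighted paths on a half-line. Its unique solution is
\[
w_n(j)=\frac2\pi\,r^{1-j}\int_0^\pi(2r\cos\theta)^n\sin(j\theta)\sin\theta\,d\theta,
\]
by the orthogonality of the sines and the identity
$\sin((j-1)\theta)+\sin((j+1)\theta)=2\cos\theta\sin(j\theta)$. Now \eqref{eq:mu} and
Lemma \ref{lem:L}(2), applied to $f=B^n\ind_{\sigma_0}$, give
\begin{align*}
\int_{\mathbb R}(kx+d-1)^n(d+x)(1-x)\,d\mu_{d,k}(x)
&=\frac{r^2}{k}w_n(1)=\frac{2r^2}{\pi k}\int_0^\pi(2r\cos\theta)^n\sin^2\theta\,d\theta\\
&=\frac1{2\pi}\int_{I_{d,k}}(kx+d-1)^n\sqrt{4r^2-(kx+d-1)^2}\,dx,
\end{align*}
where we substituted $kx+d-1=2r\cos\theta$. Thus the two sides of \eqref{eq:key} are
compactly supported finite signed measures that agree on all polynomials. By the
Weierstrass theorem they are equal. Dividing by $(d+x)(1-x)$, we obtain
$d\mu_{d,k}=\rho_{d,k}\,dx$ on $\mathbb R\setminus\{1,-d\}$.

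\medskip
\emph{The atoms.} Let $\lambda\in\{1,-d\}$, so that $d/\lambda-(d-1)=\lambda$. By
\eqref{eq:radial}, the radial form $\varphi(j)=(\lambda/d)^j$ solves
$\A_0\varphi=\lambda\varphi$. Every radial solution is a multiple of $\varphi$, since
\eqref{eq:radial} determines it recursively from its value at $0$.

The square-summable radial forms make up a closed $\A_0$-invariant subspace containing
$\ind_{\sigma_0}$. By the spectral theorem in this subspace, $\mu_{d,k}(\{\lambda\})$ is
the squared norm of the projection of $\ind_{\sigma_0}$ on the $\lambda$-eigenspace. As
$\varphi(0)=1$, this is $\|\varphi\|^{-2}$ if $\|\varphi\|<\infty$, and $0$ otherwise.
Summing over the layers,
\[
\|\varphi\|^2=1+\frac{k}{k-1}\sum_{j\ge1}\Bigl(\frac{(k-1)\lambda^2}{d}\Bigr)^j .
\]
For $\lambda=-d$ the series diverges. For $\lambda=1$ it converges exactly when $k<d+1$,
and then $\|\varphi\|^2=1+\frac{k}{d+1-k}=\frac{d+1}{d+1-k}$. These are the asserted
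masses.
\end{proof}

\begin{rem}\label{rem:main}
$ $
\begin{enumerate}
\item The operator $L$ need not be guessed. By \eqref{eq:radial},
$Lf(j)=k\bigl(\A_0f(j)-d\,f(j+1)\bigr)$ for all $j\ge0$. So $L$ measures, on every layer,
the failure of the relation that holds at the root, just as $u_x-hu$ does for the heat
equation.
\item For $k=1$ the complex is a single $d$-cell. If its faces are oriented to induce the
same orientation on it, then $I-\A_0$ is the all-ones matrix of size $d+1$. Hence
$\mu_{d,1}$ has mass $\frac d{d+1}$ at $1$ and mass $\frac1{d+1}$ at $-d$. The formula of
Theorem \ref{thm:main} misses the second atom, so the assumption $k\ge2$ is necessary.
\end{enumerate}
\end{rem}

\subsection{Recurrence and transience}\label{sub:rec}

In the $p$-lazy simplicial branching random walk of \cite{Ro14}, particles sit on
oriented $(d-1)$-cells and move independently. At each step a particle stays in place with
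probability $p$. Otherwise it picks a uniformly random $d$-cell containing its position,
and is replaced by one particle on each of its $d$ neighbors in that cell. Start with one
particle on $\sigma$, and let $\E_n^p(\sigma,\sigma')$ be the expected sum of
$\ind_{\sigma'}$ over the particles at time $n$. The effective walk on $T_k^d$ is
\emph{recurrent} if $\sum_n\E_n^p(\sigma_0,\sigma_0)=\infty$, and \emph{transient} if the
sum is finite.

\begin{proof}[Proof of Corollary \ref{cor:rec}]
Conditioning on the first step gives
$\E_n^p(\cdot,\sigma_0)=(pI+(1-p)\A_0)^n\ind_{\sigma_0}$. The inequalities $2r\le r^2+1$
and $2r\le(k-1)+d$ show that $I_{d,k}\subset[-d,1]$, and that $1\in I_{d,k}$ exactly when
$k=d+1$. By the assumption on $p$, the function $t(x)=p+(1-p)x$ maps $[-d,1]$ into
$(-1,1]$. Using monotone convergence where $t\ge0$ and bounded convergence where $t<0$, we
get
\[
\sum_{n\ge0}\E_n^p(\sigma_0,\sigma_0)=\sum_{n\ge0}\int t(x)^n\,d\mu_{d,k}(x)
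=\frac1{1-p}\int\frac{d\mu_{d,k}(x)}{1-x}.
\]
For $k<d+1$ the last integral is infinite because of the atom at $1$. For $k=d+1$ it is
infinite because $\rho_{d,k}(x)$ is of order $(1-x)^{-1/2}$ as $x\uparrow1$. For $k>d+1$
it is finite, since $\mu_{d,k}$ is supported on a compact subset of $(-\infty,1)$.
\end{proof}

\end{document}
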